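\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline\partial}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Counting Tori near an Elliptic Multiple Fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of J.~Lee's formula for the dimension zero local
Gromov--Witten invariants of a multiple fiber. A meromorphic 2-form yields an
almost complex structure with just two closed curves near the fiber, and the
formula is the signed count of their covers.
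\end{abstract}

\vspace{1cm}

Let $\alpha$ be a nonzero holomorphic 2-form on a compact K\"ahler surface $X$.
Lee \cite{L1} attached to $\alpha$ an almost complex structure $J_\alpha$ whose
curves in nonzero $(1,1)$ classes are confined to the zero divisor of $\alpha$.
Lee and Parker \cite{LP} used it to break the Gromov--Witten (GW) invariants of
$X$ into local invariants, one for each connected component of that divisor.
Kiem and Li \cite{KL} gave an algebraic counterpart.

For a minimal properly elliptic surface one may arrange, by a deformation, that
the components are regular fibers and smooth multiple fibers, with $\alpha$
vanishing to order $m-1$ on a fiber $F_m$ of multiplicity $m$
\cite[\S6]{LP}. The dimension zero invariants of $F_m$ are the genus one counts
$GW_1^{loc}(F_m,d)$ in the classes $d[F_m]$. They were found in \cite{LP} for
$m=2$ and in \cite{L2} for $m\ge3$. Write $\sigma(n)$ for the sum of the
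divisors of a positive integer $n$, and put $\sigma(n)=0$ for $n\notin\Z$.

\begin{mthm}
For all $m\ge2$ and $d\ge1$,
\[
GW_1^{loc}(F_m,d)\,=\,\frac1d\left(\sigma(d)-m\,\sigma\Big(\frac dm\Big)\right).
\]
\end{mthm}

For $m\ge3$ some covers of $F_m$ are degenerate as $J_\alpha$-holomorphic maps.
The proof in \cite{L2} passes to a quotient model by a universality theorem,
singles out the degenerate covers by Abel's theorem, and compares their generic
perturbations with perturbations in an $m$-fold covering surface. It then quotes
from \cite{LP} the invariants of a regular fiber $F$ and of the divisor
$(m-1)F$. A Kuranishi-theoretic discussion of elliptic surfaces whose only
singular fibers are multiple fibers can be found in \cite[\S7.2]{TF}.

Our proof needs none of these steps. It reads the formula as
\[
\frac{\sigma(d)}{d}\,-\,\frac{\sigma(d/m)}{d/m}\,,
\]
the count of covers of $F_m$ minus the count of covers of one regular fiber, and
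exhibits an almost complex structure for which this is literally the moduli
space. We replace $\alpha$ by a meromorphic form with a simple pole on $F_m$ and
a simple zero on a nearby fiber, and damp the pole by a real factor. Section~1
recalls the definitions. Section~2 shows that only the two fibers survive, and
Section~3 finds the signs of their covers.

The Stokes argument in Section~2 adapts the image localization lemma of
\cite{L1,LP}; what we add is the pole, together with a choice of phase that
disposes of the resulting periods. The sign computation for the regular fiber is
of a kind due to Taubes \cite{T} and used in \cite{LP}. Making a torus rigid by
twisting its normal bundle is also a known device \cite[\S5.1]{M}.

\section{The Local Invariants}

Let $J$, $\omega$ and $\langle\ ,\ \rangle$ be the complex structure, K\"ahler
form and metric of $X$. The construction of $J_\alpha$ in \cite[\S2]{LP} is
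pointwise, so it applies to any smooth $(2,0)$-form $\beta$. Define $K=K_\beta$
by $\langle u,Kv\rangle=\re\beta(u,v)$. Then $K$ is skew-adjoint, $KJ=-JK$, and
$K^2=-|\beta|^2$ (this normalizes $|\beta|$). Set
\begin{equation}\label{J}
J_\beta\,=\,(1+JK)^{-1}J\,(1+JK)\,=\,\frac{(1-|\beta|^2)J-2K}{1+|\beta|^2}.
\end{equation}
Thus $J_\beta=J$ wherever $\beta=0$. As $\langle Jv,Kv\rangle=0$, the form
$\omega$ tames $J_\beta$ wherever $|\beta|<1$. From $\beta(v,Jv)=0$ and
$\beta(u,v)=\langle u,Kv\rangle-i\langle Ju,Kv\rangle$ we also get
\begin{equation}\label{pos}
\beta(v,J_\beta v)\,=\,\frac{2|\beta|^2}{1+|\beta|^2}\,|v|^2 .
\end{equation}
In particular, the left side is real and nonnegative.

Write $D$ for the smooth elliptic curve $F_m$, and let $U$ be a small tubular
neighborhood of $D$. We use two foundational facts of GW theory.

\begin{enumerate}
\item[(A)] Let $J'$ be an $\omega$-tame almost complex structure on $U$ whose
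genus one stable maps in the class $d[D]$ all lie in one compact set. These maps
have a virtual count $N_d(J')\in\mathbb Q$. It is constant along any path of
such structures for which the compact set can be chosen uniformly
(\cite{LT}, \cite[\S\S3--4]{LP}). By definition,
$GW_1^{loc}(F_m,d)=N_d(J_\alpha)$.

\item[(B)] Suppose these stable maps are finitely many immersions $f:C\to U$ of
smooth tori. Let $L_f$ be the index zero operator on the normal bundle of $f$
induced by the linearization of $\dbar_{J'}$. If every $L_f$ is invertible, then
\[
N_d(J')\,=\,\sum_f\frac{\sgn L_f}{|\Aut f|}.
\]
Here $\sgn L_f=(-1)^{SF}$, where $SF$ is the mod 2 spectral flow to $L_f$ from
an invertible complex linear Cauchy--Riemann operator
\cite[\S\S1, 3, 4]{IP1}.
\end{enumerate}

\section{A Structure with Two Curves}

Take $U=q^{-1}\{|\zeta|<r\}$, where $q$ is the elliptic fibration followed by a
coordinate $\zeta$ on the base. For small $r$ the divisor of $q$ is $mD$, the
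divisor of $\alpha|_U$ is $(m-1)D$, and all other fibers in $U$ are regular.
Near any point of $U$ there are holomorphic coordinates $(z,w)$ with
\[
q=w^m,\qquad \alpha=w^{m-1}\,dw\wedge dz .
\]
Indeed, take an $m$-th root $w$ of $q$, complete it to a chart, and absorb the
remaining unit into $dz$ by integrating along the fibers. The function $w$ is
unique up to an $m$-th root of unity, and the restriction of $dz$ to each fiber
is independent of the chart. So $dz$ is a global, nowhere zero holomorphic
1-form on each fiber, $D$ included.

The function $\rho=|q|^{2/m}=|w|^2$ is smooth and exhibits $U$ as a tubular
neighborhood of $D$. Hence $H_2(U;\Z)=\Z[D]$, and $\alpha$ is exact on $U$
because it restricts to zero on $D$. A regular fiber has class $m[D]$ and misses
$D$, so $D\cdot D=0$. The forms $\alpha$ and
$\rho\alpha/q=\bar w\,dw\wedge dz$ are smooth and vanish on $D$, so we may fix
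$r<1$ small enough that
\begin{equation}\label{small}
|\alpha|+|\rho\alpha/q|<1\quad\text{on }U.
\end{equation}

Let $\Lambda\subset\C$ be the period lattice of $dz$ on $D$. Let $P\subset\C$ be
the union of $2\pi i\Lambda$ and the set of periods of the closed form
$\alpha/q$ on $H_2(U\setminus D;\Z)$. Since $P$ is countable, by avoiding
countably many lines we can choose $\eps\in\C$ with $0<|\eps|<r$ and
\begin{equation}\label{phase}
\eps P\cap\R=\{0\}.
\end{equation}

\begin{lemma}\label{loc}
Let $0\le t\le1$, and let $h$ be a positive function on $U\setminus D$ such that
$\beta=h\,(1-t\eps/q)\,\alpha$ extends to a smooth form on $U$ vanishing on $D$.
Then every nonconstant $J_\beta$-holomorphic map $f:C\to U$ from a closed
connected Riemann surface is a holomorphic map into $D$ or into
$q^{-1}(t\eps)$.
\end{lemma}

\begin{proof}
We have $J_\beta=J$ along both fibers, so only the image is in question. Suppose
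$f(C)\not\subset D$. The curve $D$ is embedded and $J_\beta$-holomorphic, so
each of its intersections with $f$ counts positively \cite[\S2.6]{MS}. But
$f_*[C]\cdot D=0$, and therefore $f$ misses $D$.

By (\ref{pos}), $f^*(\beta/h)$ is a nonnegative real 2-form on $C$. As $\alpha$
is exact,
\[
\int_C f^*(\beta/h)\,=\,-t\eps\int_C f^*(\alpha/q)\ \in\ -t\eps P,
\]
and (\ref{phase}) forces this real number to be zero. By (\ref{pos}) again,
$\beta$ vanishes at $f(x)$ whenever $df_x\neq0$. Such points $x$ are dense
\cite[\S2.4]{MS}, so $q\circ f\equiv t\eps$.
\end{proof}

From now on let $F=q^{-1}(\eps)$ and
\begin{equation}\label{beta}
\beta\,=\,\rho\,(1-\eps/q)\,\alpha\,=\,b\;dw\wedge dz,
\qquad b=\bar w\,(w^m-\eps).
\end{equation}
Join $\alpha$ to $\beta$ by the two consecutive paths
\[
(1-s+s\rho)\,\alpha\quad(0\le s\le1),\qquad\qquad
\rho\,(1-t\eps/q)\,\alpha\quad(0\le t\le1).
\]
By (\ref{small}), all these forms give $\omega$-tame structures. By
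Lemma~\ref{loc}, all their nonconstant stable maps lie in the compact set
$q^{-1}([0,1]\eps)$. So (A) gives
\begin{equation}\label{same}
GW_1^{loc}(F_m,d)\,=\,N_d(J_\beta).
\end{equation}

\section{The Two Signs}

Let $f:C\to Z$ be an unramified cover, where $Z$ is $D$ or $F$. We represent a
normal field along $f$ by its $dw$-component $\xi$, and omit $f^*$ from the
notation. The function $c=|d\re w|^2=|d\im w|^2$ is positive and independent of
the chart. Taking $u$ to be the gradient of $\re w$, and then of $\im w$, in the
definition of $K_\beta$ gives
\[
dw(K_\beta v)\,=\,c\,\overline{b\,dz(v)}
\qquad\text{for $v$ tangent to a fiber.}
\]
By (\ref{J}), $\dbar_{J_\beta}f=\dbar_Jf-K_\beta\,df\,j+O(|\beta|^2)$, where $j$
is the complex structure of $C$. Since $b=0$ on $Z$, linearizing the
$dw$-component yields
\begin{equation}\label{L}
L_f\,\xi\,=\,\dbar\xi+i\,c\;\overline{db(\xi)}\;d\bar z .
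\end{equation}

\begin{lemma}\label{plus}
If $Z=D$, then $L_f$ is invertible and $\sgn L_f=+1$.
\end{lemma}

\begin{proof}
Along $D$ we have $db=-\eps\,d\bar w$, so
$L_f\,\xi=\dbar\xi-i\bar\eps c\,\xi\,d\bar z$. This operator is complex linear
of index zero, so it suffices to show that it is injective.

A nonzero $\xi\in\ker L_f$ is a holomorphic section of a line bundle of degree
zero, and hence has no zeros. Since $w$ is unique up to an $m$-th root of unity,
$u=\xi^m$ is a well-defined function $C\to\C^*$. It satisfies
$\dbar u=im\bar\eps c\,u\,d\bar z$, so
\[
\eps\int_C\frac{du}{u}\wedge dz\,=\,-m|\eps|^2\int_C c\;i\,dz\wedge d\bar z\,<\,0 .
\]
But $du/(2\pi i u)$ represents an integral class, so the integral on the left
lies in $2\pi i\Lambda\subset P$. This contradicts (\ref{phase}).
\end{proof}

\begin{lemma}\label{minus}
If $Z=F$, then $L_f$ is invertible and $\sgn L_f=-1$.
\end{lemma}

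\begin{proof}
Near $F$ we can use a single branch $w$ of $q^{1/m}$, so $\xi$ is a function on
$C$. Along $F$, $db=m\bar w w^{m-1}dw$ is a nonzero constant multiple of $dw$.
Dropping the factor $d\bar z$, we have
\[
L_f\,\xi\,=\,\xi_{\bar z}+\mu c\,\bar\xi,\qquad \mu\in\C^* .
\]
Every operator of this form, with $\mu\in\C^*$ and $c>0$, is invertible. Indeed,
multiply $L_f\,\xi=0$ by $\xi$ and integrate over the flat torus $C$. The term
$\xi\xi_{\bar z}=\frac12(\xi^2)_{\bar z}$ integrates to zero, leaving
$\int_C c|\xi|^2=0$. We may therefore deform $\mu c$ to a small positive
constant $\delta$ without changing the sign.

Now consider
\[
T_s\,\xi\,=\,\xi_{\bar z}+\delta\big((1-s)\,\xi+s\,\bar\xi\,\big),
\qquad 0\le s\le1,
\]
which is complex linear at $s=0$. Each $T_s$ preserves the splitting into
constants and functions of mean zero. On the latter, $\partial/\partial\bar z$
is invertible, and hence so is $T_s$ for small $\delta$. On the constants
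$\C=\R^2$, $T_s$ is the matrix $\delta\,\mathrm{diag}(1,1-2s)$. There is exactly
one crossing, it is simple, and so $\sgn T_1=-1$.
\end{proof}

\bigskip
\noindent{\bf Proof of the Main Theorem.}
By Lemma~\ref{loc} and connectedness of the domain, the genus one stable
$J_\beta$-holomorphic maps in the class $d[D]$ are the holomorphic ones of
degree $d$ to $D$ and, if $m\mid d$, of degree $d/m$ to $F$.

A nonconstant component of such a map has genus one. Any other components would
form trees of contracted spheres, which stability excludes. So the domain is
smooth, and the map is unramified by the Riemann--Hurwitz formula. The connected
unramified covers of degree $n$ of an elliptic curve correspond to the
$\sigma(n)$ subgroups of index $n$ in $\Z^2$, and each has $n$ automorphisms.
By (\ref{same}), (B) and Lemmas~\ref{plus} and~\ref{minus},
\[
GW_1^{loc}(F_m,d)\,=\,\frac{\sigma(d)}{d}-\frac{\sigma(d/m)}{d/m}
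\,=\,\frac1d\left(\sigma(d)-m\,\sigma\Big(\frac dm\Big)\right).\eqno\Box
\]

\medskip
\begin{remark}
The argument applies to any smooth multiple fiber with any K\"ahler metric. That
the answer depends only on $m$ and $d$, which is an input in \cite{L2}, is here
a consequence.
\end{remark}

\begin{remark}
In Taubes' Gromov series, a torus in the class $A$ whose covers all have sign
$\pm1$ contributes the factor $(1-t_A)^{\mp1}$ \cite[\S4]{IP1}. With $t=t_{[D]}$,
the tori $D$ and $F$ together contribute
\[
\frac{1-t^m}{1-t}\,=\,1+t+\dots+t^{m-1},
\]
the familiar factor of a multiple fiber in the Seiberg--Witten series (see
\cite{L2}). The two tori behave like an elliptic fixed point and a hyperbolic
orbit of period $m$ in the theory of symplectic mapping tori \cite[\S3]{IP2}.
That picture suggested looking for them.
\end{remark}

\end{document}
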